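\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}

\newcommand{\cH}{\mathcal H}

\begin{document}

\title[White's conjecture for split matroids]{White's conjecture for split matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove White's conjecture for all split matroids. If two sequences of $k\ge 2$ bases of a split matroid of rank $r$ have the same multiset union, then they are connected by at most $(3k-5)r$ symmetric exchanges. In particular, the toric ideal of every split matroid is generated by quadrics.
\end{abstract}

\maketitle

\section{Introduction}

A matroid is a combinatorial model of linear independence. Any two distinct bases of a matroid can trade a pair of elements in such a way that both remain bases. This operation is called a \emph{symmetric exchange}. When it is applied to two members of a sequence of bases, the multiset union of the sequence does not change. In 1980 White conjectured that this is the only invariant: any two sequences of bases of equal length and with the same multiset union are connected by symmetric exchanges \cite{Whi}.

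The conjecture has an algebraic meaning. The bases are the vertices of a lattice polytope, which defines a projective toric variety. For a representable matroid this variety is a torus orbit closure in a Grassmannian. Its equations correspond to pairs of sequences as above, and the conjecture implies that they are generated by the quadrics coming from symmetric exchanges.

Generation by these quadrics is known for graphic matroids \cite{Bla}, matroids of rank three \cite{Kas}, strongly base orderable matroids \cite{LM} and paving matroids \cite{YY}, among others. Larson recently showed that it fails in general \cite{Lar}, so the problem is now to decide where it holds. In this article we prove the conjecture for the \emph{split matroids} of Joswig and Schr\"oter \cite{JS}. We prove it for ordered sequences of any length, and we bound the number of exchanges.

We point out three features of this class and of the result.

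\begin{itemize}
\item Split matroids come from tropical geometry. They form a class that is closed under minors and duality and contains all paving matroids \cite{JS}. It is strictly larger than the class of paving matroids and their duals, because its defining flats may have any rank and any nullity.
\item Quadratic Gr\"obner bases are not available. The Fano matroid is split, and its toric ideal has no such basis \cite{BCLLM, DFMR}. Split matroids also need not be representable over any field.
\item Our bound is linear in the rank and in the number of bases. It is optimal up to an absolute constant factor.
\end{itemize}

The following earlier work is closest to ours.

\begin{itemize}
\item \emph{Paving matroids.} Bonin proved the conjecture for sparse paving matroids \cite{Bon}. Yu and Yuen treated all paving matroids \cite{YY}, following ideas of Han, Micha{\l}ek and Weigert \cite{HMW}. We do not use these results, so we also obtain a short new proof of them.
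\item \emph{Inequalities.} B\'erczi, Kir\'aly, Schwarcz, Yamaguchi and Yokoi described split matroids by hypergraphs \cite{BKSYY}. We work with this description throughout.
\item \emph{Pairs of bases.} B\'erczi and Schwarcz settled the case of two bases of a split matroid \cite{BS}. We use their theorem. The study of tight hyperedges, and of an obstruction formed by four of them, also goes back to their paper.
\item \emph{Common bases.} Laso\'n related White's conjecture to the question whether two unions of bases that differ in one element have partitions sharing a basis \cite{Las}. Our Lemma~\ref{prepare} is a constructive statement of this kind.
\end{itemize}

Our contribution is the passage from two bases to any number of bases. We put the bases in place one at a time, and we choose each move by evaluating the defining inequalities on the sum of all the remaining bases.

\section{The polytope of a split matroid}

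Let $M$ be a matroid of rank $r$ on a finite set $E$. We identify subsets of $E$ with their indicator vectors in $\mathbb Z^E$. Thus a sum of bases records their multiset union, and $B-a+b$ is the set obtained from $B$ by replacing $a$ with $b$. For $y\in\mathbb Z^E$ and $H\subseteq E$ we put $y(H)=\sum_{e\in H}y_e$.

\begin{defin}
Two sequences of bases $(B_1,\dots,B_k)$ and $(B_1',\dots,B_k')$ are \emph{compatible} if $B_1+\dots+B_k=B_1'+\dots+B_k'$. A \emph{symmetric exchange} replaces two terms $B_i,B_j$ of a sequence by $B_i-a+b$ and $B_j-b+a$, where $a\in B_i\setminus B_j$, $b\in B_j\setminus B_i$, and both new sets are bases.
\end{defin}

Let $\Bbbk$ be a field. The \emph{toric ideal} $I_M$ is the kernel of the map
$$\Bbbk[z_B: B\text{ a basis}]\longrightarrow \Bbbk[t_0,\,t_e:e\in E],\qquad z_B\mapsto t_0\prod_{e\in B}t_e.$$
It is spanned by the binomials $z_{B_1}\cdots z_{B_k}-z_{B_1'}\cdots z_{B_k'}$ of compatible sequences. Hence, if all compatible sequences are connected by symmetric exchanges, then $I_M$ is generated by the \emph{symmetric exchange binomials} $z_Bz_C-z_{B-a+b}\,z_{C-b+a}$.

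\begin{defin}
The matroid $M$ is \emph{elementary split} if there are a family $\cH$ of subsets of $E$, called \emph{hyperedges}, and integers $r_H$ for $H\in\cH$, with the following two properties.
\begin{itemize}
\item The bases of $M$ are the $r$-element sets $B$ such that $|B\cap H|\le r_H$ for all $H\in\cH$.
\item For distinct $H,K\in\cH$ we have
\begin{equation}\label{compat}
|H\cap K|\le r_H+r_K-r.
\end{equation}
\end{itemize}
\end{defin}

In other words, the base polytope of $M$ is cut from the hypersimplex by the inequalities $y(H)\le r_H$, and no point of the hypersimplex violates two of them. Paving matroids are the case in which all $r_H$ equal $r-1$. For a different example, replace each point of the Fano plane by two elements, and take the seven doubled lines as hyperedges, with $r=6$ and $r_H=4$. Neither this matroid nor its dual is paving.

We use three results from the literature.

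\begin{itemize}
\item[(A)] If $C,D$ are bases of a matroid and $a\in C\setminus D$, then there is $b\in D\setminus C$ such that $C-a+b$ and $D-b+a$ are bases \cite{Bru}.
\item[(B)] Elementary split matroids are split, and every split matroid is a direct sum of elementary split matroids \cite{BKSYY}.
\item[(C)] Compatible pairs of bases $(B,C)$ and $(B',C')$ of a split matroid of rank $r$ are connected by at most $\min\{r,\,|B\setminus B'|+1\}$ symmetric exchanges \cite{BS}.
\end{itemize}

Statement (B) is all that we need to know about the definition of a split matroid. Until Theorem~\ref{main}, the matroid $M$ is elementary split and $\cH$ is fixed.

\begin{defin}
Let $y$ be a sum of $m\ge 1$ subsets of $E$ of size $r$. The \emph{slack} of $H\in\cH$ at $y$ is
$$s_H(y)=m\,r_H-y(H).$$
We say that $H$ is \emph{tight} at $y$ if $s_H(y)=0$.
\end{defin}

Slack is additive, and an $r$-element set is a basis exactly when all its slacks are non-negative. Therefore a hyperedge is tight at a sum of bases if and only if it is tight at every summand.

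\begin{lem}\label{slack}
Let $B\subseteq E$ have $r$ elements. For distinct $H,K\in\cH$ we have
\begin{equation}\label{key}
s_H(B)+s_K(B)\ge |(H\cap K)\setminus B|+|B\setminus (H\cup K)|.
\end{equation}
In particular:
\begin{itemize}
\item[a)] If some hyperedge is tight at $B$, then $B$ is a basis.
\item[b)] If distinct hyperedges $H,K$ are tight at $B$, then $H\cap K\subseteq B\subseteq H\cup K$.
\end{itemize}
\end{lem}

\begin{proof}
We have
\begin{align*}
|B\cap H|+|B\cap K|&=|B\cap H\cap K|+|B\cap (H\cup K)|\\
&=|H\cap K|-|(H\cap K)\setminus B|+r-|B\setminus (H\cup K)|.
\end{align*}
Together with \eqref{compat} this gives \eqref{key}. If $s_H(B)=0$, then \eqref{key} shows that $s_K(B)\ge 0$ for all $K\ne H$, which is a). If also $s_K(B)=0$, then both terms on the right of \eqref{key} vanish, which is b).
\end{proof}

\section{Block systems}

We now describe the exchanges that tight hyperedges forbid.

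\begin{defin}
Let $X,Y$ be non-empty finite sets. A \emph{rectangle} in $X\times Y$ is a non-empty set $X'\times Y'$ with $X'\subseteq X$ and $Y'\subseteq Y$. The elements of $X'$ are its \emph{rows} and those of $Y'$ are its \emph{columns}. A \emph{block system} is a possibly empty family of rectangles, called \emph{blocks}, no two of which share a row or a column.
\end{defin}

\begin{lem}\label{blocks}
Let $X,Y\subseteq E$ be disjoint and non-empty.
\begin{itemize}
\item[a)] Let $y$ be a sum of $m\ge1$ bases such that $y_a<m$ for all $a\in X$ and $y_b>0$ for all $b\in Y$. The non-empty sets
$$(X\cap H)\times (Y\setminus H),\qquad H\text{ tight at }y,$$
form a block system. If $m=1$, then $y-b+a$ is a basis if and only if the pair $(a,b)\in X\times Y$ lies in none of these blocks.
\item[b)] Let $B$ be a basis that contains $X$ and is disjoint from $Y$. The non-empty sets
$$(X\setminus H)\times (Y\cap H),\qquad H\text{ tight at }B,$$
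form a block system. The set $B-a+b$ is a basis if and only if the pair $(a,b)\in X\times Y$ lies in none of these blocks.
\end{itemize}
\end{lem}

We call these the \emph{$y$-blocks} and the \emph{$B$-blocks}, respectively.

\begin{proof}
Let $H\ne K$ be tight at $y$. By Lemma~\ref{slack}\,b), every summand of $y$ contains $H\cap K$ and is contained in $H\cup K$. So $y_e=m$ on $H\cap K$ and $y_e=0$ outside $H\cup K$. Hence no element of $X$ lies in both $H$ and $K$, and no element of $Y$ lies outside both. This proves that we have a block system.

For $m=1$, replacing $b$ by $a$ lowers the slack of $H$ exactly when $a\in H$ and $b\notin H$, and then it lowers it by one. This finishes a). Part b) is the case $m=1$ of a) with $X$ and $Y$ interchanged.
\end{proof}

The next lemma is purely combinatorial. We apply it twice.

\begin{lem}\label{cover}
Let $\mathcal R$ and $\mathcal S$ be block systems that together cover $X\times Y$. Suppose that $X\times Y$ is not a block of $\mathcal R$, and that every block of $\mathcal S$ misses some row and some column. Then there are partitions $X=X_1\sqcup X_2$ and $Y=Y_1\sqcup Y_2$ into non-empty sets such that
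$$\mathcal R=\{X_1\times Y_2,\ X_2\times Y_1\},\qquad \mathcal S=\{X_1\times Y_1,\ X_2\times Y_2\}.$$
\end{lem}

\begin{proof}
A rectangle covered by a single block system lies in one block. Indeed, two of its elements in a common row or column must belong to the same block.

It follows that $\mathcal R$ does not cover $X\times Y$, so $\mathcal S$ has a block $X_1\times Y_1$. The complements $X_2=X\setminus X_1$ and $Y_2=Y\setminus Y_1$ are non-empty. No block of $\mathcal S$ meets $X_1\times Y_2$ or $X_2\times Y_1$. Hence each of these two rectangles lies in a block of $\mathcal R$. The two blocks are distinct, since otherwise $X\times Y$ would be a block of $\mathcal R$. As they share no row and no column, they equal $X_1\times Y_2$ and $X_2\times Y_1$, and $\mathcal R$ has no other block.

Now $X_2\times Y_2$ is covered by $\mathcal S$, so it lies in one block of $\mathcal S$. This block shares no row and no column with $X_1\times Y_1$. Therefore it equals $X_2\times Y_2$, and $\mathcal S$ has no other block.
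\end{proof}

\section{Preliminary results}

We first show that a basis at which a hyperedge is tight can take one unit of slack from any basis that has some.

\begin{lem}\label{loosen}
Let $C,D$ be bases and let $H\in\cH$ satisfy $s_H(C)=0$ and $s_H(D)>0$. Then there are $u\in (C\setminus D)\cap H$ and $v\in (D\setminus C)\setminus H$ such that $C-u+v$ and $D-v+u$ are bases.
\end{lem}

\begin{proof}
Put $X=(C\setminus D)\cap H$, $Y=(D\setminus C)\setminus H$ and $s=s_H(D)$. Since $s=|C\cap H|-|D\cap H|$ and $|C|=|D|$, we have
\begin{equation}\label{count}
s=|X|-|(D\setminus C)\cap H|=|Y|-|(C\setminus D)\setminus H|.
\end{equation}
In particular $|X|,|Y|\ge s\ge1$. Suppose that the lemma fails. Then the $C$-blocks of Lemma~\ref{blocks}\,b) and the $D$-blocks of Lemma~\ref{blocks}\,a) cover $X\times Y$. We check the hypotheses of Lemma~\ref{cover}.

Assume that $X\times Y$ is a $C$-block. Then some $K$ tight at $C$ contains $Y$ and is disjoint from $X$. By \eqref{count},
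$$|D\cap K|-|C\cap K|\ge |Y|-|(C\setminus D)\setminus H|=s>0.$$
This gives $s_K(D)<0$, which is impossible.

Next, let $(X\cap K)\times(Y\setminus K)$ be a $D$-block. As $K$ is tight at $D$, we have $K\neq H$. Moreover, $X\cap K\subseteq (H\cap K)\setminus D$ and $Y\setminus K\subseteq D\setminus(H\cup K)$. Inequality \eqref{key} for $D$ yields
\begin{equation}\label{small}
|X\cap K|+|Y\setminus K|\le s.
\end{equation}
Both summands are positive, so the block misses a row and a column.

By Lemma~\ref{cover} there are two $D$-blocks that together use all rows and all columns. Adding \eqref{small} for the two of them, we get $|X|+|Y|\le 2s$. Thus $|X|=|Y|=s$, and \eqref{count} shows that $X=C\setminus D$ and $Y=D\setminus C$. But then (A) provides a symmetric exchange with $u\in X$ and $v\in Y$, a contradiction.
\end{proof}

Suppose that the inequalities allow us to replace $b$ by $a$ in a sum of bases. The next lemma says that, after two symmetric exchanges, the replacement can be made inside one summand.

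\begin{lem}\label{prepare}
Let $y=C_1+\dots+C_m$ be a sum of bases, and let $a\ne b$ satisfy $y_a<m$ and $y_b>0$. Suppose that no hyperedge $H$ with $a\in H$ and $b\notin H$ is tight at $y$. Then at most two symmetric exchanges turn $(C_1,\dots,C_m)$ into a sequence with a term $C$ such that $b\in C$, $a\notin C$, and $C-b+a$ is a basis.
\end{lem}

\begin{proof}
Choose a term $C$ containing $b$. If $a\in C$, choose a term that does not contain $a$, and use (A) to move $a$ from $C$ to that term. The element $b$ stays in $C$. So after at most one exchange we have $b\in C$ and $a\notin C$.

Assume that $C-b+a$ is not a basis. Then some $H$ with $a\in H$ and $b\notin H$ is tight at $C$. It is not tight at $y$, so another term $D$ of the current sequence has $s_H(D)>0$. Perform the exchange from Lemma~\ref{loosen} and put $C'=C-u+v$. We have $u\ne b$ because $u\in H$, and $v\ne a$ because $v\notin H$. Hence $b\in C'$ and $a\notin C'$.

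Finally, $s_H(C')=1$, so $s_H(C'-b+a)=0$. By Lemma~\ref{slack}\,a), the set $C'-b+a$ is a basis.
\end{proof}

\section{The proof}

\subsection{Idea of the proof}

Let $(B_1,\dots,B_k)$ and $(B_1',\dots,B_k')$ be compatible sequences with $k\ge3$. We change the first sequence until its first term equals $B_1'$. Then we remove this term from both sequences and use induction on $k$.

Write $B=B_1$ and $B'=B_1'$, and assume that $B\neq B'$. Put
$$X=B\setminus B',\qquad Y=B'\setminus B,\qquad d=|X|=|Y|,$$
$$y=B_2+\dots+B_k,\qquad y'=B_2'+\dots+B_k'.$$
Compatibility means that $y'=y+X-Y$. All coordinates of $y'$ lie between $0$ and $k-1$. Hence
\begin{equation}\label{avail}
y_a<k-1\ \text{ for }a\in X,\qquad y_b>0\ \text{ for }b\in Y.
\end{equation}
So Lemma~\ref{blocks} gives two block systems in $X\times Y$, the $B$-blocks and the $y$-blocks. We call a pair $(a,b)\in X\times Y$ \emph{free} if it lies in no block of either system.

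A free pair lets us decrease $d$ by one. If there is no free pair, Lemma~\ref{cover} determines both block systems, and this lets us decrease $d$ by two.

\subsection{A free pair exists}

\begin{prop}\label{one}
If $(a,b)$ is free, then at most three symmetric exchanges turn $(B_1,\dots,B_k)$ into a sequence with first term $B-a+b$.
\end{prop}

\begin{proof}
The pair lies in no $B$-block, so $B-a+b$ is a basis. It lies in no $y$-block, so by \eqref{avail} we may apply Lemma~\ref{prepare} to $(B_2,\dots,B_k)$. After at most two exchanges, which do not involve the first term, some other term $C$ contains $b$, does not contain $a$, and is such that $C-b+a$ is a basis. We exchange $a$ and $b$ between $B$ and $C$.
\end{proof}

\subsection{No free pair exists}

\begin{prop}\label{two}
If no pair is free, then there are distinct $a_1,a_2\in X$ and distinct $b_1,b_2\in Y$ such that at most six symmetric exchanges turn $(B_1,\dots,B_k)$ into a sequence with first term $B-a_1-a_2+b_1+b_2$.
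\end{prop}

\begin{proof}
If $H$ is tight at $B$, then $0\le s_H(B')=|X\cap H|-|Y\cap H|$. Hence
$$|X\setminus H|+|Y\cap H|\le d.$$
If $K$ is tight at $y$, then $0\le s_K(y')=|Y\cap K|-|X\cap K|$. Hence
$$|X\cap K|+|Y\setminus K|\le d.$$
So every block of either system misses a row and a column. Lemma~\ref{cover} gives partitions $X=X_1\sqcup X_2$ and $Y=Y_1\sqcup Y_2$ into non-empty sets such that $X_1\times Y_2$ is a $B$-block and $X_1\times Y_1$ is a $y$-block. Let $H$ and $K$ be the hyperedges that define these two blocks. Choose $a_i\in X_i$ and $b_i\in Y_i$ for $i=1,2$. Then
\begin{equation}\label{sides}
a_2,b_2\in H,\quad a_1,b_1\notin H,\qquad\quad a_1,b_2\in K,\quad a_2,b_1\notin K.
\end{equation}

The hyperedge $K$ is tight at each of $B_2,\dots,B_k$. So these bases have equally many elements in $K$, and equally many outside $K$. Let $C,D$ be two of them and let $e\in C\setminus D$. Then there is $f\in D\setminus C$ on the same side of $K$ as $e$. After swapping $e$ and $f$, the hyperedge $K$ is still tight at both sets. By Lemma~\ref{slack}\,a) the swap is a symmetric exchange. Thus one exchange moves $e$ from any of these terms containing it to any of them not containing it. This exchange preserves $y$ and changes nothing on the other side of $K$.

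By \eqref{avail}, one of $B_2,\dots,B_k$ contains $b_2$. We denote this term by $C$ and keep the name while we modify it. We perform the following moves in order, and skip those that are not needed.
\begin{itemize}
\item Move $a_1$ from $C$ to a term that does not contain it.
\item Move $b_1$ into $C$ from a term that contains it.
\item Move $a_2$ from $C$ to a term that does not contain it.
\end{itemize}
The required terms exist among the last $k-1$ by \eqref{avail}. The first move keeps $b_2$ in $C$. The other two do not change $C\cap K$, and the third keeps $b_1$ in $C$. So after at most three exchanges we have $b_1,b_2\in C$ and $a_1,a_2\notin C$.

Put
$$\widetilde B=B-a_1-a_2+b_1+b_2,\qquad \widetilde C=C-b_1-b_2+a_1+a_2.$$
By \eqref{sides} we have $s_H(\widetilde B)=s_H(B)=0$ and $s_K(\widetilde C)=s_K(C)=0$. Both sets are bases by Lemma~\ref{slack}\,a). The pairs $(B,C)$ and $(\widetilde B,\widetilde C)$ are compatible and $|B\setminus\widetilde B|=2$. By (C), at most three further exchanges lead from the first pair to the second.
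\end{proof}

\begin{thm}\label{main}
Let $M$ be a split matroid of rank $r$ and let $k\ge2$. Any two compatible sequences of $k$ bases of $M$ are connected by at most $(3k-5)r$ symmetric exchanges. Consequently, over every field, the toric ideal $I_M$ is generated by symmetric exchange binomials.
\end{thm}

\begin{proof}
Suppose first that $M$ is elementary split. We use induction on $k$. The case $k=2$ is (C).

Let $k\ge 3$. As long as $B_1\ne B_1'$, one of Propositions \ref{one} and \ref{two} applies. It decreases $|B_1\setminus B_1'|$ by one with at most three exchanges, or by two with at most six. Exchanges preserve compatibility, so we may repeat this step. After at most $3r$ exchanges the first terms agree. The remaining terms form compatible sequences of length $k-1$. By induction they are connected by at most $(3k-8)r$ exchanges, and the total is at most $(3k-5)r$.

In general, (B) writes $M$ as a direct sum of elementary split matroids. Compatible sequences restrict to compatible sequences in every summand, and a symmetric exchange in a summand is a symmetric exchange in $M$. We treat the summands one after another. Their ranks add up to $r$, so the bound follows. The statement about $I_M$ follows as explained in Section~2.
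\end{proof}

The order of the bound cannot be improved. In the uniform matroid of rank $r$ on $kr$ elements, take $k$ disjoint bases and shift them cyclically. Every element has to move, and an exchange moves two, so at least $kr/2$ exchanges are needed.

We used (C) only to break a move between two pairs of bases into symmetric exchanges. Such a move is itself a quadratic binomial. Hence our proof that $I_M$ is generated by quadrics does not depend on (C).

\begin{thebibliography}{BKSYY}

\bibitem[BCLLM]{BCLLM} S. Backman, N. Cheung, M. Laso\'n, G. Liu and M. Micha{\l}ek, \emph{The Gr\"obner version of White's conjecture is false}, arXiv:2606.13960 (2026).

\bibitem[BKSYY]{BKSYY} K. B\'erczi, T. Kir\'aly, T. Schwarcz, Y. Yamaguchi and Y. Yokoi, \emph{Hypergraph characterization of split matroids}, J. Combin. Theory Ser. A \textbf{194} (2023), 105697.

\bibitem[BS]{BS} K. B\'erczi and T. Schwarcz, \emph{Exchange distance of basis pairs in split matroids}, SIAM J. Discrete Math. \textbf{38} (2024), 132--147.

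\bibitem[Bla]{Bla} J. Blasiak, \emph{The toric ideal of a graphic matroid is generated by quadrics}, Combinatorica \textbf{28} (2008), 283--297.

\bibitem[Bon]{Bon} J. E. Bonin, \emph{Basis-exchange properties of sparse paving matroids}, Adv. in Appl. Math. \textbf{50} (2013), 6--15.

\bibitem[Bru]{Bru} R. A. Brualdi, \emph{Comments on bases in dependence structures}, Bull. Austral. Math. Soc. \textbf{1} (1969), 161--167.

\bibitem[DFMR]{DFMR} J. A. De Loera, L. Ferroni, S. Morales and J. Rambau, \emph{There are matroid toric ideals without quadratic Gr\"obner bases}, arXiv:2606.11014 (2026).

\bibitem[HMW]{HMW} K. Han, M. Micha{\l}ek and J. Weigert, \emph{White's conjecture for matroids and inner projections}, preprint (2025).

\bibitem[JS]{JS} M. Joswig and B. Schr\"oter, \emph{Matroids from hypersimplex splits}, J. Combin. Theory Ser. A \textbf{151} (2017), 254--284.

\bibitem[Kas]{Kas} K. Kashiwabara, \emph{The toric ideal of a matroid of rank 3 is generated by quadrics}, Electron. J. Combin. \textbf{17} (2010), R28.

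\bibitem[Lar]{Lar} M. Larson, \emph{Counterexamples to two conjectures about matroids}, arXiv:2607.02208 (2026).

\bibitem[Las]{Las} M. Laso\'n, \emph{On the toric ideals of matroids of a fixed rank}, Selecta Math. (N.S.) \textbf{27} (2021).

\bibitem[LM]{LM} M. Laso\'n and M. Micha{\l}ek, \emph{On the toric ideal of a matroid}, Adv. Math. \textbf{259} (2014), 1--12.

\bibitem[Whi]{Whi} N. L. White, \emph{A unique exchange property for bases}, Linear Algebra Appl. \textbf{31} (1980), 81--91.

\bibitem[YY]{YY} Y.-C. Yu and C. H. Yuen, \emph{White's conjecture for paving matroids}, preprint (2025).

\end{thebibliography}

\end{document}
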